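\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\operatorname{O}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\GSO}{\operatorname{GSO}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\simi}{\operatorname{sim}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
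\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\VV}{\mathbb V}
\newcommand{\nn}{\mathfrak n^{\vee}}
\newcommand{\nb}{\bar{\mathfrak n}^{\vee}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\bSi}{\boldsymbol{\Sigma}}

\title{A Short Proof of the Local Langlands Conjecture for $\GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F27, 11F70, 22E50}

\begin{document}

\begin{abstract}
We give a short proof of the local Langlands correspondence for $\GSp_4$ over a $p$-adic field, a theorem of Gan and Takeda. Theta lifts are determined only for supercuspidal representations, and one elementary globalization gives both the local factors and the Plancherel measures.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a finite extension of $\Q_p$, with Weil group $W_F$, and put $WD_F=W_F\times\SL_2(\C)$. Write $\sigma\mapsto\phi_\sigma$ for the local Langlands correspondence for $\GL_r(F)$ of Harris--Taylor \cite{HT} and Henniart \cite{He1}. In particular, characters of $F^\times$ are identified with characters of $W_F$.

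Let $G=\GSp_4(F)$, with similitude character $\lambda$, and let $\simi$ be the similitude character of the dual group $\GSp_4(\C)$. Denote by $\Pi(G)$ the set of classes of irreducible smooth representations of $G$, and by $\Phi(G)$ the set of conjugacy classes of $L$-parameters $WD_F\to\GSp_4(\C)$. Throughout, ``discrete series'' and ``tempered'' are understood up to twist by a character. A parameter is \emph{discrete} if its image lies in no proper Levi subgroup, and \emph{tempered} if the image of $W_F$ is bounded modulo the center.

Our aim is a simpler proof of the following theorem of Gan and Takeda \cite{GT1}.
\vskip 5pt

\noindent{\bf \underline{Main Theorem}}
\vskip 5pt

\noindent There exists a surjection $L:\Pi(G)\to\Phi(G)$, $\pi\mapsto\phi_\pi$, with finite fibers $L_\phi$, such that:
\vskip 5pt

\noindent (i) $\phi_\pi$ is discrete exactly when $\pi$ is a discrete series representation.
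\vskip 5pt

\noindent (ii) Let $Z_\phi$ be the centralizer of $\phi$ and $A_\phi=\pi_0(Z_\phi/\C^\times)$. Then $A_\phi$ has order $1$ or $2$, and its characters naturally index $L_\phi$. If the order is $2$, then $L_\phi$ has exactly one generic member, which corresponds to the trivial character.
\vskip 5pt

\noindent (iii) $\simi\phi_\pi$ is the central character $\omega_\pi$ of $\pi$.
\vskip 5pt

\noindent (iv) $L(\pi\otimes(\chi\circ\lambda))=\phi_\pi\otimes\chi$ for every character $\chi$ of $F^\times$.
\vskip 5pt

\noindent (v) If $\pi$ is generic or is not supercuspidal, and $\sigma$ is any irreducible representation of $\GL_r(F)$, then Shahidi's factors (see \S\ref{S:known}) are the Artin factors:
\[
\begin{cases}
\gamma(s,\pi\times\sigma,\psi)=\gamma(s,\phi_\pi\otimes\phi_\sigma,\psi),\\
L(s,\pi\times\sigma)=L(s,\phi_\pi\otimes\phi_\sigma),\\
\epsilon(s,\pi\times\sigma,\psi)=\epsilon(s,\phi_\pi\otimes\phi_\sigma,\psi).
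\end{cases}
\]

\noindent (vi) Let $\pi$ be non-generic supercuspidal and let $\sigma$ be an irreducible supercuspidal representation of $\GL_r(F)$. View $G\times\GL_r(F)$ as a Levi subgroup of $\GSpin_{2r+5}(F)$. Then the Plancherel measure $\mu(s,\pi\boxtimes\sigma,\psi)$ of $\pi\boxtimes\sigma|\det|^s$ is
\begin{multline*}
\gamma(s,\phi_\pi^\vee\otimes\phi_\sigma,\psi)\,\gamma(-s,\phi_\pi\otimes\phi_\sigma^\vee,\overline\psi)\\
\cdot\gamma(2s,\Sym^2\phi_\sigma\otimes\simi\phi_\pi^{-1},\psi)\,\gamma(-2s,\Sym^2\phi_\sigma^\vee\otimes\simi\phi_\pi,\overline\psi).
\end{multline*}

\noindent (vii) Let $\Ad$ be the adjoint action on $\mathfrak{sp}_4$. Then $L_\phi$ has a generic member exactly when $L(s,\Ad\circ\phi)$ has no pole at $s=1$. It has a tempered generic member exactly when $\phi$ is tempered; the generic member is then unique and corresponds to the trivial character of $A_\phi$.
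\vskip 5pt

\noindent (viii) No other map $\Pi(G)\to\Phi(G)$ satisfies (i), (iii) and the cases $r\le2$ of (v) and (vi).
\hfill$\blacksquare$
\vskip 10pt

The proof in \cite{GT1} defines $L$ on all of $\Pi(G)$ by theta lifting to $\GSO_{4,0}$, $\GSO_{2,2}$ and $\GSO_{3,3}$. It rests on a second paper \cite{GT2}, in which these three correspondences are computed case by case along the classification of Sally--Tadi\'c \cite{ST}. Properties (v) and (vi) come from three separate globalizations. These use the theta correspondence over $\C$ \cite{AB} and non-vanishing theorems for global theta lifts \cite{GRS, GT3}, the second of which depends on the regularized Siegel--Weil formula.

We keep the three dual pairs, but we need none of the results just listed. This is the effect of three changes.
\vskip 5pt

\begin{itemize}
\item[(a)] \emph{The theta correspondence is used to classify only the supercuspidal representations.} For these, Kudla's theorem makes the Weil representation an equivalence of categories, so that the passage to similitude groups is formal. The other representations are matched with parameters directly, without decomposing the principal series.
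\vskip 5pt

\item[(b)] \emph{We globalize the theta kernel rather than a representation.} A Schwartz function of small support reduces the theta series, or its Whittaker coefficient, to a single term. Some spectral component of this series is then a nonzero global theta lift. One argument serves for all three dual pairs.
\vskip 5pt

\item[(c)] \emph{The archimedean components are never identified.} As $\operatorname{Im}s\to\infty$, an archimedean $\gamma$-factor depends asymptotically only on the dimension and determinant of the parameter. A ratio of $p$-adic factors is periodic in $s$, so it equals $1$ as soon as it tends to $1$.
\end{itemize}
\vskip 5pt

Besides the theory for $\GL_n$ and standard harmonic analysis, we rely on the general theorems stated in \S\ref{S:known}, on Theorem \ref{T:kudla} (Kudla, Kudla--Rallis, M\'{\i}nguez) and, for (viii), on Chen's converse theorem. None of them depends on the Main Theorem. We use neither Howe duality beyond Kudla's supercuspidal case nor Arthur's classification. Three further inputs of \cite{GT1}, namely \cite{AP}, \cite{He3} and \cite{MS}, also drop out.
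\vskip 10pt

Let us record what is borrowed. Packets for $\GSp_4$ were first built from theta lifts by Vign\'eras \cite{V} and Roberts \cite{Ro2}. The choice of the three dual pairs, the use of the conservation relation for exhaustion, and the characterization by Plancherel measures are due to Gan and Takeda, as are Lemma \ref{L:par} and the plan of comparing global functional equations. The non-supercuspidal packets were tabulated in \cite{RS}, and (vii) was checked for them in \cite{AS}.

Our treatment of the non-supercuspidal packets combines Rodier's chamber argument \cite{Rod}, the familiar comparison of $R$-groups with component groups, the open orbit reading of the adjoint $L$-factor (cf.\ \cite{GP, CDFZ}), and the use of local coefficients in \cite{CS} and \cite[Appendix B]{GI2}. The link between first occurrence and reducibility in Proposition \ref{P:image} is an idea of \cite{MS} and \cite{Mi}. The Jacquet module computations in Proposition \ref{P:tri} and Lemma \ref{L:ps} follow \cite{GRS} and \cite{Ra, K}. Point (b) adapts the usual globalization by Poincar\'e series \cite{Sh2, PS}, and (c) is an archimedean analogue of Deligne's stability of local factors.
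\vskip 10pt

Sections \ref{S:par} and \ref{S:known} are preparatory. We treat the non-supercuspidal representations in Section \ref{S:nonsc} and the supercuspidal ones in Section \ref{S:sc}, and define $L$ in Section \ref{S:packets}. Section \ref{S:glob} contains the globalization, Section \ref{S:factors} proves (v) and (vi), and Section \ref{S:char} proves (viii).

\vskip 15pt
\section{\bf Langlands Parameters}\label{S:par}

Let $\nu=|\cdot|$, and let $S_k$ be the irreducible $k$-dimensional representation of $\SL_2(\C)$. Let $TU$ be the standard Borel subgroup of $G$. The character
\[ (\chi_1,\chi_2;\chi_0):\ \operatorname{diag}(a_1,a_2,\lambda/a_1,\lambda/a_2)\mapsto\chi_1(a_1)\chi_2(a_2)\chi_0(\lambda) \]
of $T$ has the parameter
\begin{equation}\label{E:torus}
\chi_0\oplus\chi_0\chi_1\oplus\chi_0\chi_2\oplus\chi_0\chi_1\chi_2,\qquad\text{with similitude character }\chi_0^2\chi_1\chi_2 .
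\end{equation}
An irreducible representation of $WD_F$ is \emph{$\eta$-symplectic} if its exterior square contains the character $\eta$. Its dimension is then even. In dimension $2$, the condition says that the determinant is $\eta$.

\begin{Lem}\label{L:par}
Let $\phi\in\Phi(G)$ and $\eta=\simi\phi$.

\noindent (i) $\phi$ is determined by $\eta$ and the underlying $4$-dimensional representation. The latter has no irreducible summand of dimension $3$.

\noindent (ii) $\phi$ is discrete if and only if it is irreducible, or is the sum of two inequivalent $\eta$-symplectic representations.

\noindent (iii) $A_\phi$ has order $2$ if $\phi$ is the sum of two $\eta$-symplectic representations, and is trivial otherwise.

In particular, $\phi$ is tempered if it is discrete or if $A_\phi\neq1$.
\end{Lem}

\begin{proof}
Two symplectic forms which $\phi$ preserves up to $\eta$ differ by a self-adjoint automorphism commuting with $\phi$. This automorphism has a square root which is a polynomial in it, and the square root carries one form to the other.

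The summands of $\phi$ which are not $\eta$-symplectic come in pairs $\rho,\rho^\vee\eta$. This finishes (i). By Schur's lemma, $Z_\phi\cap\Sp_4(\C)$ is the product of the groups $\OO(m_i)$, where the $m_i$ are the multiplicities of the $\eta$-symplectic summands, and of symplectic and general linear groups coming from the other summands. Now $\phi$ is discrete if and only if this product is finite, and $A_\phi$ is the component group of its quotient by $\pm1$. This gives (ii) and (iii). Finally, an irreducible representation with unitary determinant is bounded on $W_F$.
\end{proof}

Put
\[ \phi^{ss}(w)=\phi\big(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\big),\qquad \mathsf N=d\phi\begin{pmatrix}0&1\\0&0\end{pmatrix}, \]
and let $\mathfrak g(\chi)$ be the $\chi$-eigenspace of $\Ad\circ\phi^{ss}$ in $\mathfrak{sp}_4$. The map $\phi\mapsto(\phi^{ss},\mathsf N)$ identifies $\Phi(G)$ with the conjugacy classes of pairs formed by a parameter trivial on $\SL_2(\C)$ and an element of the corresponding space $\mathfrak g(\nu)$ \cite[Prop.~2.2]{GR}. We call $\phi$ \emph{open} if $L(s,\Ad\circ\phi)$ is holomorphic at $s=1$. Tempered parameters are open.

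\begin{Lem}\label{L:open}
An open parameter $\phi$ is determined by $\phi^{ss}$.
\end{Lem}

\begin{proof}
Openness means that $\operatorname{ad}\mathsf N$ is injective on $\mathfrak g(\nu^{-1})$. Dually, for the Killing form, it means that $[\mathfrak g(1),\mathsf N]=\mathfrak g(\nu)$. Hence the orbit of $\mathsf N$ under the centralizer of $\phi^{ss}$ is Zariski open in the vector space $\mathfrak g(\nu)$. There is only one such orbit.
\end{proof}

For a representation $\rho$ of $WD_F$, the factor $\gamma(s,\rho,\psi)$ depends only on $\rho^{ss}$. We set
\begin{equation}\label{E:mu}
\mu(s,\rho)=\gamma(s,\rho,\psi)\,\gamma(-s,\rho^\vee,\overline\psi)=\frac{\gamma(s,\rho,\psi)}{\gamma(1+s,\rho,\psi)}.
\end{equation}
Up to a nonzero constant, this is
\begin{equation}\label{E:muL}
\frac{L(1+s,\rho)\,L(1-s,\rho^\vee)}{L(s,\rho)\,L(-s,\rho^\vee)}.
\end{equation}
Since $L(s,\chi\otimes S_k)=L(s+\frac{k-1}2,\chi)$, we obtain:

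\begin{Lem}\label{L:order}
Suppose that $\rho(W_F)$ is bounded. Let $m_k$ be the multiplicity of $1\otimes S_k$ in $\rho$, with $m_0=0$. The order of vanishing of $\mu(s,\rho)$ is $2m_1$ at $s=0$, is $m_k-m_{k-2}$ at $s=\pm\frac{k-1}2$ for $k\ge2$, and is $0$ at all other real points.
\end{Lem}

\vskip 15pt
\section{\bf The Results of Harish-Chandra, Shahidi and Henniart}\label{S:known}

Let $P=MN$ be a parabolic subgroup of a split reductive group $H$ over a local field of characteristic $0$. Let $\nn$ be the representation of $M^\vee$ on the Lie algebra of $N^\vee$, and let $\nb$ be its dual. For an irreducible representation $\tau$ of $M$, let $I_P(\tau)$ be the normalized induced representation and $A(\tau):I_P(\tau)\to I_{\bar P}(\tau)$ the standard intertwining operator, for the measures given by $\psi$. Its composite with the opposite operator is the scalar $\mu(\tau)^{-1}$. Identities among these objects are identities of meromorphic functions of the unramified twists of $\tau$.

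For generic $\tau$, Shahidi attaches factors $\gamma(s,\tau,r,\psi)$ to the constituents $r$ of $\nn$ and $\nb$. We extend the notation multiplicatively to sums.

\begin{Thm}[{\cite[\S3]{Sh1}, \cite[Thm.~3.5, Cor.~3.6]{Sh2}}]\label{T:shahidi}
(i) The factors $\gamma(s,\tau,r,\psi)$ are Artin factors if $M$ is a torus or the field is archimedean. They are multiplicative under parabolic induction. They are compatible with central isogenies and with restriction to subgroups containing the derived group.

\noindent (ii) For a globally generic cuspidal $\tau$ and a large finite set $S$ of places,
\[ L^S(s,\tau,r)=\prod_{v\in S}\gamma(s,\tau_v,r,\psi_v)\cdot L^S(1-s,\tau,r^\vee). \]

\noindent (iii) The Jacquet integrals define Whittaker functionals $\Lambda_P$ on $I_P(\tau)$ and $\Lambda_{\bar P}$ on $I_{\bar P}(\tau)$ which are entire and nowhere zero. Up to an entire nowhere vanishing factor,
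\[ \Lambda_{\bar P}\circ A(\tau)=\gamma(0,\tau,\nn,\psi)^{-1}\Lambda_P . \]

\noindent (iv) $\mu(\tau)=\gamma(0,\tau,\nn,\psi)\,\gamma(0,\tau,\nb,\overline\psi)$.
\end{Thm}

The Plancherel measure is itself multiplicative (cf.\ \cite[Appendix B]{GI1}). So (iv) holds for any subquotient $\tau$ of a principal series, generic or not, if one uses the factors of the inducing character. Moreover, for any cuspidal automorphic $\tau$, the functional equation of the global intertwining operator and the Gindikin--Karpelevich formula \cite{La} give
\begin{equation}\label{E:langlands}
\prod_{v\in S}\mu(\tau_v)=\frac{L^S(0,\tau,\nn)\,L^S(0,\tau,\nb)}{L^S(1,\tau,\nn)\,L^S(1,\tau,\nb)} .
\end{equation}

\begin{Thm}[\cite{HT, He1, He2}]\label{T:henniart}
Under $\sigma\mapsto\phi_\sigma$, the standard and Rankin--Selberg factors of general linear groups are Artin factors. Shahidi's twisted symmetric and exterior square $\gamma$-factors are Artin factors up to a root of unity.
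\end{Thm}

This covers all the factors attached to the proper Levi subgroups of $G$, which are isomorphic to $\GL_2\times\GL_1$ or $\GL_1^3$.

By the \emph{exponent} of a representation of $M$ we mean the real part of its central character, modulo characters of $H$. Let $W(\delta)$ denote the stabilizer of $\delta$ in $N_H(M)/M$.

\begin{Thm}[Harish-Chandra, Silberger {\cite[\S5.4]{Si1}, \cite{Si2}}]\label{T:HC}
Let the field be $F$.

\noindent (i) Let $P$ be maximal and $\delta$ supercuspidal, so that $I_P(\delta)$ has length at most $2$. If the exponent of $\delta$ is nonzero, then $I_P(\delta)$ is reducible if and only if $\mu$ has a pole at $\delta$. If the exponent is zero, then $\mu(\delta)=0$ if and only if $W(\delta)\ne1$ and $I_P(\delta)$ is irreducible.

\noindent (ii) Let $\delta$ be a discrete series representation of exponent zero. Then
\[ \dim\operatorname{End}_H I_P(\delta)=[W(\delta):W'(\delta)], \]
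where $W'(\delta)$ is generated by the reflections in the reduced roots $\alpha$ whose rank one Plancherel measure $\mu_\alpha$ vanishes at $\delta$.
\end{Thm}

Finally, we recall the factors which appear in (v), following \cite[\S7]{Sh2} and \cite[\S4]{GT1}. For the Levi subgroup $G\times\GL_r(F)$ of $\GSpin_{2r+5}(F)$, one has
\begin{equation}\label{E:n}
\nn=(\mathrm{std}^\vee\boxtimes\mathrm{std})\oplus(\simi^{-1}\boxtimes\Sym^2).
\end{equation}
For generic $\pi$ and $\sigma$, the factor $\gamma(s,\pi\times\sigma,\psi)$ is the one attached to $\pi^\vee\boxtimes\sigma$ and the first summand. If $\pi$ and $\sigma$ are also tempered, its zeros and poles define $L(s,\pi\times\sigma)$ and $L(1-s,\pi^\vee\times\sigma^\vee)$ respectively, and the remaining monomial is $\epsilon(s,\pi\times\sigma,\psi)$. In the other cases, the three factors are the products of the factors of the discrete series data of $\pi$ and $\sigma$ in the Langlands classification.

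A change of $\psi$ multiplies the two sides of each identity in (v) and (vi) by the same factor. We therefore take $\psi=\Psi_{\Q,p}\circ\Tr_{F/\Q_p}$, where $\Psi_\Q$ is the character of $\Q\backslash\A_\Q$ with real component $e^{2\pi ix}$.

\vskip 15pt
\section{\bf Non-Supercuspidal Representations}\label{S:nonsc}

\noindent{\bf \underline{Non-Discrete Series}}
\vskip 5pt

Let $\delta$ be a discrete series representation of a proper Levi subgroup $M$ of $G$. Let $P'=M'N'$ be the parabolic subgroup, with $M'\supset M$, for which the exponent of $\delta$ is strictly positive; thus $P'=G$ if the exponent is zero. Let $\Pi(M,\delta)$ be the set of Langlands quotients of the $I_{P'}(\tau)$, where $\tau$ runs over the summands of the representation of $M'$ induced from $\delta$. By the Langlands classification and \cite[Prop.~III.4.1]{W}, these sets, indexed by the conjugacy classes of pairs $(M,\delta)$, partition the non-discrete series representations.

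The correspondence for $\GL_1$ and $\GL_2$ gives a parameter $\phi_\delta:WD_F\to M^\vee\subset\GSp_4(\C)$. The minimal Levi subgroups containing the image of a parameter $\phi$ are the centralizers of the maximal tori of $Z_\phi$, so they are conjugate under $Z_\phi$. Hence $(M,\delta)\mapsto\phi_\delta$ is a bijection from conjugacy classes of pairs to non-discrete parameters. We define
\[ \phi_\pi=\phi_\delta\qquad\text{for }\pi\in\Pi(M,\delta). \]
As for $\GL_2$, the parameter of the cuspidal support of $\pi$ is then $\phi_\pi^{ss}$.

Recall also that all generic characters of $U$ are conjugate under $T$, and that a representation induced from an irreducible generic one has exactly one generic subquotient.

\begin{Prop}\label{P:nds}
Let $\phi=\phi_\delta$. Then $\#\Pi(M,\delta)=\#A_\phi$. If $\phi$ is tempered, the members of $\Pi(M,\delta)$ are tempered and exactly one is generic. Otherwise the unique member is non-tempered, and it is generic if and only if $\phi$ is open.
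\end{Prop}

\begin{proof}
The parameter $\phi$ is tempered if and only if $\delta$ has exponent zero. In that case $\Pi(M,\delta)$ consists of the summands of $I_P(\delta)$, and only their number is in question.

By Schur's lemma, the center $Z$ of $M^\vee$ is a maximal torus of $Z_\phi$ and is its own centralizer there. So $A_\phi=\pi_0(Z_\phi)$ is the quotient of $N_{Z_\phi}(Z)/Z=W(\delta)$ by the Weyl group of $Z_\phi^\circ$. The latter is generated by the reflections in those $\alpha$ for which $\nn_\alpha\circ\phi$ contains the trivial representation. By Theorems \ref{T:shahidi}(iv) and \ref{T:henniart} and Lemma \ref{L:order}, these are the $\alpha$ with $\mu_\alpha(\delta)=0$. Thus $\dim\operatorname{End}I_P(\delta)=\#A_\phi\le2$, and $I_P(\delta)$ is the sum of $\#A_\phi$ inequivalent representations.

Suppose now that $\phi$ is not tempered. Then $A_\phi=1$ and $M'\ne G$. Unitary induction is irreducible for $\GL_2$, so there is a single $\tau$, and it is generic. The Langlands quotient is the image of $A(\tau)$, so it is generic if and only if $\Lambda_{\bar P'}\circ A(\tau)\neq0$. Form $\nn$ with respect to $P'$. Up to a nowhere vanishing factor,
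\[ \gamma(0,\tau,\nn,\psi)^{-1}=L(0,\nn\circ\phi)\,/\,L(1,\nb\circ\phi). \]
The numerator is finite because the exponent is positive. So genericity means that $L(s,\nb\circ\phi)$ is holomorphic at $s=1$. The other constituents of $\Ad\circ\phi$ have non-negative exponents and cannot contribute a pole there.
\end{proof}
\vskip 5pt

\noindent{\bf \underline{Discrete Series}}

\begin{Lem}\label{L:ds}
Let $\pi$ be a discrete series representation with cuspidal support $(M,\delta)$, where $M\ne G$. Then no other discrete series representation has this support, and $\phi_\delta=\phi^{ss}$ for some discrete parameter $\phi$.
\end{Lem}

\begin{proof}
Suppose first that $M$ is maximal. The exponent of $\delta$ is nonzero, since otherwise $\pi\in\Pi(M,\delta)$. Choose $P$ so that it is positive. The constituents of $I_P(\delta)$ are then $\pi$ and the non-tempered Langlands quotient, which proves uniqueness.

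By Theorem \ref{T:HC}(i), $\mu$ has a pole at $\delta$. By \eqref{E:muL}, this pole comes from $L(1,\nb\circ\phi_\delta)$. Hence $\nn$ contains an element $\mathsf N\neq0$ on which $W_F$ acts by $\nu$. The identity component of the centralizer of $\phi_\delta$ is the center of $M^\vee$, in which the stabilizer of $\mathsf N$ is finite modulo $\C^\times$. So the pair $(\phi_\delta,\mathsf N)$ defines a discrete parameter.
\vskip 5pt

Now let $M=T$ and $\delta=\chi=(\chi_1,\chi_2;\chi_0)$. Let $\mathcal E$ be the set of characters occurring in the normalized Jacquet module $\pi_U$. In the plane $\R^2$, let $C=\{x_1>x_2>0\}$, and call a Weyl chamber $wC$ \emph{good} if $w^{-1}\chi\in\mathcal E$. Draw the line $\alpha=0$ for each root $\alpha$ such that $\chi\circ\alpha^\vee=\nu^{\pm1}$. These lines cut the plane into \emph{sectors}. We have two constraints.

\begin{itemize}
\item The good chambers fill out a non-empty union of sectors. Indeed, suppose that $\chi'\in\mathcal E$, that $\alpha$ is simple and that $\chi'\circ\alpha^\vee\ne\nu^{\pm1}$. Then $\chi'$ induces irreducibly to the Levi subgroup $M_\alpha\cong\GL_2\times\GL_1$, so $s_\alpha\chi'\in\mathcal E$.

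\item Write $|\chi_i|=\nu^{e_i}$. By Casselman's criterion \cite[Prop.~III.1.1]{W}, the linear form $e_1x_1+e_2x_2$ is positive on the closure of each good chamber, away from $0$.
\end{itemize}

There must therefore be at least two lines. The characters $\chi\circ\alpha^\vee$ are $\chi_1$, $\chi_2$, $\chi_1\chi_2$, $\chi_1\chi_2^{-1}$ and their inverses. So, after conjugating $\chi$, we may assume that $(\chi_1,\chi_2)$ is one of
\[ (\nu^2,\nu),\qquad(\nu\xi,\xi)\ \text{ with $\xi$ of order $2$},\qquad(\nu,1),\qquad(\nu,\nu). \]
In each case only one sector satisfies the positivity condition. It is, respectively,
\[ C,\qquad\{x_1>|x_2|\},\qquad\{x_1>|x_2|\},\qquad\{x_1>0,\ x_2>0\}. \]
In particular, $\chi\in\mathcal E$.

In the first two cases $\chi$ has trivial stabilizer in the Weyl group. It thus occurs once in the Jacquet module of the principal series, and $\pi$ is unique. By \eqref{E:torus}, we may take $\phi=\chi_0\nu^{3/2}\otimes S_4$ and $\phi=\chi_0\nu^{1/2}(1\oplus\xi)\otimes S_2$ respectively.

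The last two cases do not occur. In both, the simple roots can be labelled so that $\chi\circ\alpha^\vee=1$ and $\chi\circ\beta^\vee=\nu$. The good chambers are $C$ and $s_\alpha C$, so $\mathcal E=\{\chi\}$. Let $t=\beta^\vee(\varpi)$ for a uniformizer $\varpi$.

The Jacquet module of $\pi$ for $M_\alpha$ has as a subquotient a principal series of $\GL_2$ induced from two equal characters. The Jacquet module of such a principal series is the self-extension of $\chi$ defined by $\log|\alpha|$. As $|\alpha(t)|\ne1$, the element $t$ does not act on $\pi_U$ by a scalar.

On the other hand, restrict the Jacquet module for $M_\beta$ to the derived group $\SL_2(F)$. All its constituents are Steinberg representations. It is therefore square-integrable, and hence semisimple. So $t$ does act on $\pi_U$ by a scalar, which is a contradiction.
\end{proof}

\begin{Prop}\label{P:ds}
The non-supercuspidal discrete series representations $\pi$ are generic. They correspond bijectively to the discrete parameters $\phi_\pi$ which are nontrivial on $\SL_2(\C)$, by the rule that $\phi_\pi^{ss}$ is the parameter of the cuspidal support of $\pi$.
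\end{Prop}

\begin{proof}
Discrete parameters are open. So Lemmas \ref{L:open} and \ref{L:ds} show that the rule defines an injection.

Let $\phi$ be discrete and nontrivial on $\SL_2(\C)$. Then $\phi^{ss}$ centralizes a non-central torus, so $\phi^{ss}=\phi_\delta$ for a supercuspidal representation $\delta$ of a proper Levi subgroup. Let $\pi$ be the generic subquotient of $I_P(\delta)$. If $\pi$ were not in the discrete series, then $\phi_\pi$ would be non-discrete, and open by Proposition \ref{P:nds}. Since $\phi_\pi^{ss}=\phi^{ss}$, this contradicts Lemma \ref{L:open}. Thus $\phi$ is the image of a generic discrete series representation, and both assertions follow.
\end{proof}

\vskip 15pt
\section{\bf Theta Correspondences for Supercuspidal Representations}\label{S:sc}

Let $\mathbb H$ be the hyperbolic plane, and let $D$ be the quaternion division algebra over $F$ with its norm form. The even-dimensional quadratic spaces $(V,q)$ of trivial discriminant form two Witt towers,
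\[ V_m^+=\mathbb H^m\quad(m\ge0)\qquad\text{and}\qquad V_m^-=D\oplus\mathbb H^{m-2}\quad(m\ge2). \]
The Weil representation of $\Sp_{2n}(F)\times\OO(V)$ acts on the Schwartz space $S(V^n)$. For an irreducible representation $\pi_0$ of either group, its maximal $\pi_0$-isotypic quotient is written $\pi_0\boxtimes\Theta(\pi_0)$. Irreducible representations of $\OO(V)$ are self-dual \cite[Ch.~4]{MVW}.

\begin{Thm}\label{T:kudla}
Let $\pi_0$ and $\tau_0$ be irreducible supercuspidal representations of $\Sp_{2n}(F)$ and $\OO(V_m^\pm)$ respectively, where $n\ge1$ and $m\ge2$.

\noindent (i) The lifts of $\pi_0$ to the tower $V^\pm$ vanish below a first occurrence index $m^\pm(\pi_0)$ and are irreducible from there on. Only the first is supercuspidal. The same holds for the lifts of $\tau_0$ to the symplectic tower, with an index $n(\tau_0)$.

\noindent (ii) The normalized Jacquet module of $\Theta_{V_{m+1}^\pm}(\pi_0)$ along the stabilizer of an isotropic line is $\nu^{n-m}\boxtimes\Theta_{V_m^\pm}(\pi_0)$.

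\noindent (iii) $m^+(\pi_0)+m^-(\pi_0)=2n+2$ and $n(\tau_0)+n(\tau_0\otimes\det)=2m$.
\end{Thm}

Parts (i) and (ii) are due to Kudla; see \cite{K} and \cite[Ch.~3, IV.4]{MVW}. Part (iii) is due to Kudla--Rallis \cite{KR} and M\'{\i}nguez \cite{Mi}. There is no restriction on $p$.
\vskip 10pt

\noindent{\bf \underline{Similitudes}}
\vskip 5pt

From now on, $V$ is one of $V_2^-$, $V_2^+$, $V_3^+$, its dimension is $2m$, and $\Omega=S(V^2)$. The similitude character $\lambda$ of $\GO(V)$ is surjective. Put
\[ R=\{(g,h)\in G\times\GO(V):\lambda(g)=\lambda(h)\},\qquad R^\circ=R\cap(G\times\GSO(V)). \]
The Weil representation $\Omega$ extends to $R$ \cite{Ro1}, in such a way that
\begin{equation}\label{E:weil}
\Omega\big(\operatorname{diag}(a,\lambda(h)\,{}^ta^{-1}),h\big)f(x)=|\det a/\lambda(h)|^m\,f(h^{-1}xa)\qquad(a\in\GL_2(F)).
\end{equation}
The scalars $(z,z)$ act trivially. There is a similar extension for every $n$ and $m$. So the first occurrence indices are the same for all constituents of the restriction of an irreducible representation of $G$ or $\GO(V)$ to the isometry group, and we may write $m^\pm(\pi)$ and $n(\Sigma)$.

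Let $\Omega^c$ be the direct summand of $\Omega$ on which both $\Sp_4(F)$ and $\OO(V)$ act supercuspidally. It is stable under $R$. By Theorem \ref{T:kudla}(i),
\[ \Omega^c=\bigoplus_i\pi_i\boxtimes\tau_i, \]
where the $\pi_i$ are irreducible and pairwise inequivalent, and so are the $\tau_i$. The $\pi_i$ are the supercuspidal representations which first occur at $V$, and the $\tau_i$ are those with $n(\tau_i)=2$.

Let $\Pi_V\subset\Pi(G)$ consist of the representations whose restriction to $\Sp_4(F)$ is a sum of $\pi_i$'s. For $\pi\in\Pi_V$, let $\Omega[\pi]$ be the sum of the $\pi_i\boxtimes\tau_i$ with $\pi_i\subset\pi$. It too is stable under $R$.

\begin{Lem}\label{L:morita}
Let $\theta(\pi)$ be the smooth part of $\Hom_{\Sp_4}(\Omega^c,\pi)$, a representation of $R/\Sp_4(F)=\GO(V)$. Then $\theta$ is a bijection from $\Pi_V$ onto the set of irreducible supercuspidal representations $\Sigma$ of $\GO(V)$ with $n(\Sigma)=2$. It preserves central characters and commutes with twisting by $\chi\circ\lambda$.
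\end{Lem}

\begin{proof}
Consider the categories of finite length representations of $G$ and $\GO(V)$ which restrict to sums of $\pi_i$'s and of $\tau_i$'s respectively. The functor $\theta$ between them has the left adjoint $\Sigma\mapsto(\Omega^c\otimes\Sigma)_{\OO(V)}$. Whether the unit and counit are bijective can be tested on the isometry groups. There it is clear, since the two functors exchange $\pi_i$ and $\tau_i^\vee\cong\tau_i$. So $\theta$ is an equivalence, and it matches the irreducible objects. The last assertion is immediate from the definition.
\end{proof}
\vskip 5pt

\noindent{\bf \underline{The Images}}
\vskip 5pt

If $m=2$, then $V$ is a quaternion algebra $B$, equal to $D$ or $M_2(F)$. If $m=3$, then $V=\bigwedge^2F^4$. The actions $x\mapsto b_1x\bar b_2$ and $x\mapsto z\cdot(\wedge^2g)x$ give
\[ \GSO(B)=(B^\times\times B^\times)/\{(z,z^{-1})\},\qquad \GSO(V_3^+)=(\GL_4(F)\times F^\times)/\{(z,z^{-2})\}. \]
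An irreducible representation of $\GSO(V)$ with central character $\eta$ is thus of the form $\rho_1\boxtimes\rho_2$ with $\omega_{\rho_1}=\omega_{\rho_2}=\eta$, or $\Pi\boxtimes\eta$ with $\omega_\Pi=\eta^2$. We define its \emph{parameter} to be $\phi_{\rho_1}\oplus\phi_{\rho_2}$ or $\phi_\Pi$, using the Jacquet--Langlands correspondence if $B=D$. Conjugation by $\GO(B)$ exchanges $\rho_1$ and $\rho_2$. Let $\sgn$ be the nontrivial character of $\GO(V)/\GSO(V)$.

\begin{Prop}\label{P:image}
The irreducible supercuspidal representations $\Sigma$ of $\GO(V)$ with $n(\Sigma)=2$ are as follows.

\noindent (i) If $m=2$, they are those induced from a supercuspidal $\rho_1\boxtimes\rho_2$ with $\rho_1\not\cong\rho_2$. (Every irreducible representation of $D^\times$ counts as supercuspidal.)

\noindent (ii) If $m=3$, they correspond bijectively, by restriction, to the supercuspidal $\Pi\boxtimes\eta$ such that $\phi_\Pi$ is $\eta$-symplectic.
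\end{Prop}

\begin{proof}
We use the relation $n(\Sigma)+n(\Sigma\otimes\sgn)=2m$.
\vskip 5pt

\noindent (i) If $\Sigma$ is induced, then $\Sigma\cong\Sigma\otimes\sgn$, so $n(\Sigma)=2$. Otherwise $\Sigma$ extends some $\rho\boxtimes\rho$. The stabilizer of $1\in B$ in $\SO(B)$ is $B^\times/F^\times$, which acts on $\Sigma$ as $\rho\otimes\rho^\vee$ and so preserves a nonzero linear form. Integration over the closed orbit $\{q=1\}$ now gives a nonzero $\SO(B)$-invariant form on $S(B)\otimes\Sigma$. Hence $\Sigma$ or $\Sigma\otimes\sgn$ has index at most $1$, and $n(\Sigma)\ne2$.
\vskip 5pt

\noindent (ii) Let $\Sigma$ be supercuspidal, let $\Pi\boxtimes\eta$ occur in its restriction, and put $n=n(\Sigma)$. Choose an irreducible $\SO(V)$-module $\sigma_0\subset\Pi\boxtimes\eta$ and an irreducible $\OO(V)$-constituent $\tau_0$ of $\Sigma$ in which $\sigma_0$ occurs. Then $\sigma_0$ is generic for some character. Let $I(s)$ be the representation of $\SO(V_4^+)$ induced from $\nu^s\boxtimes\sigma_0$. Here $\nn$ is the twisted exterior square of $\GL_4$. So, by Theorems \ref{T:shahidi} and \ref{T:henniart}, the Plancherel measure is a nonzero constant times
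\[ \mu(s,{\textstyle\bigwedge^2}\phi_\Pi\otimes\eta^{-1}). \]
If $\phi_\Pi$ is $\eta$-symplectic, Lemma \ref{L:order} shows that this function vanishes at $0$ and that its real poles are $\pm1$. Otherwise it has no real zero or pole.

We claim that \emph{if $\tau_0$ is irreducible under $\SO(V)$, then $I(n-3)$ is reducible.} Lift $\tau_0$ to the supercuspidal representation $\pi_0$ of $\Sp_{2n}(F)$, and lift $\pi_0$ to $V_4^+$. By Theorem \ref{T:kudla}(ii), the result has the irreducible Jacquet module $\nu^{n-3}\boxtimes\sigma_0$. It therefore admits a nonzero map to $I(n-3)$. This map is not onto, since the Jacquet module of $I(n-3)$ has length $2$. This proves the claim.

Now apply Theorem \ref{T:HC}(i). If $n\ne3$, then $\tau_0\not\cong\tau_0\otimes\det$, so the claim applies. The Plancherel measure then has a pole at $n-3$. Thus $\phi_\Pi$ is $\eta$-symplectic and $n\in\{2,4\}$.

If $n=3$, then either $I(0)$ is reducible, or $\sigma_0$ is not invariant under $\OO(V)$, so that $W(1\boxtimes\sigma_0)=1$. In both cases the Plancherel measure is nonzero at $0$, and $\phi_\Pi$ is not $\eta$-symplectic.

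It follows that $n(\Sigma)=2$ forces $\phi_\Pi$ to be $\eta$-symplectic. Conversely, if $\phi_\Pi$ is $\eta$-symplectic, then $\Sigma$ and $\Sigma\otimes\sgn$ have the indices $2$ and $4$ in some order. They are therefore distinct, and are the two extensions of $\Pi\boxtimes\eta$.
\end{proof}
\vskip 5pt

\noindent{\bf \underline{Exhaustion and Genericity}}
\vskip 5pt

The group $U$ is generated by the Siegel unipotent radical and one further root subgroup. The first acts on $f\in\Omega$ through the Gram matrix of $(x_1,x_2)$, and the second acts by $f(x_1,x_2+tx_1)$. Let $\chi_U$ be the generic character given by $\psi(t)$ and by the conditions
\[ q(x_1)=0,\qquad x_1\perp x_2,\qquad q(x_2)=1. \]
Let $X$ be the set of solutions with $x_1\ne0$. The variable $t$ acts freely on $X$, and it fixes the solutions with $x_1=0$. Consequently the map
\begin{equation}\label{E:hat}
f\mapsto\hat f,\qquad\hat f(x)=\int_Ff(x_1,x_2+tx_1)\,\psi(-t)\,dt\quad(x\in X),
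\end{equation}
identifies the twisted Jacquet module $\Omega_{U,\chi_U}$ with a space of functions on $X$. If $V$ is split, with hyperbolic basis $e_i,e_i^*$, then $X$ is the orbit of $\xi=(e_1,e_2+e_2^*)$ under $\SO(V)$, by Witt's theorem.

\begin{Prop}\label{P:tri}
Each supercuspidal $\pi\in\Pi(G)$ lies in $\Pi_V$ for exactly one of the three spaces $V$. It is generic if and only if this $V$ is split.
\end{Prop}

\begin{proof}
Let $W=F^4$ be the symplectic space. The Weil representation for $\mathbb H$ is the linear action on $S(W)$. It is an extension of the trivial representation by the parabolically induced representation $S(W\smallsetminus0)$, so it has no supercuspidal quotient. Hence $m^\pm(\pi)\ge2$, and $(m^+(\pi),m^-(\pi))$ is $(4,2)$, $(2,4)$ or $(3,3)$. This is the first assertion.

Next, $\pi$ is generic if and only if $\Omega[\pi]_{U,\chi_U}\ne0$. For $V=D$ the set $X$ is empty, so $\pi$ is not generic.

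For $V=V_2^+$, the stabilizer in $\SO(V)$ of the $t$-orbit of $\xi$ is a maximal unipotent subgroup $U_V$, on which $\psi(t)$ defines a generic character. So $\Omega_{U,\chi_U}$ is compactly induced from a generic character of $U_V$. Supercuspidal representations of $\GL_2(F)$ are generic. Hence $\Omega_{U,\chi_U}$ has a quotient $\tau_i$ or $\tau_i\otimes\det$, for some $\tau_i\subset\theta(\pi)$. Both of these occur in $\theta(\pi)\cong\theta(\pi)\otimes\sgn$, so $\Omega[\pi]_{U,\chi_U}\ne0$.

For $V=V_3^+$, we realize $\Omega$ on $S(W^3)$, where $\Sp(W)$ and the Levi subgroup $\GL_3(F)$ of $\SO(V)$ act linearly. We take coinvariants for a generic character of a maximal unipotent subgroup of $\SO(V)$. The Siegel unipotent radical cuts out the locus
\[ \langle w_1,w_2\rangle=\langle w_1,w_3\rangle=0,\qquad\langle w_2,w_3\rangle=1. \]
The unipotent subgroup of $\GL_3(F)$ acts by $(w_1,\,w_2+aw_1,\,w_3+bw_1+cw_2)$, with the character $\psi(a+c)$. The part $w_1=0$ contributes nothing, since $a$ acts trivially there. The rest is the homogeneous space $\Sp(W)/Z_U$, where $Z_U$ is the center of $U$, and $(a,b,c)$ acts on it by right translation through $U/Z_U$. The coinvariants are therefore $\ind_U^{\Sp(W)}\chi'$, with $\chi'$ generic. Supercuspidal representations of $\GL_4(F)$ are generic, so some $\tau_i\subset\theta(\pi)$ has nonzero coinvariants. The corresponding $\pi_i$ is then a summand of $\ind_U^{\Sp(W)}\chi'$, and $\pi$ is generic.
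\end{proof}

\vskip 15pt
\section{\bf Construction of $L$-Packets}\label{S:packets}

For non-supercuspidal $\pi$, the parameter $\phi_\pi$ was defined in \S\ref{S:nonsc}. For $\pi\in\Pi_V$, let $\phi_\pi$ be the parameter of a constituent of $\theta(\pi)|_{\GSO(V)}$, taken with the similitude character $\omega_\pi$. By Lemmas \ref{L:par} and \ref{L:morita} and Propositions \ref{P:ds}, \ref{P:image} and \ref{P:tri}, this is an element of $\Phi(G)$, and $L$ is a bijection in each row of the following table. The rows partition the discrete series.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
\text{discrete series}&\text{generic}&\text{discrete parameters}\\ \hline\hline
\text{non-supercuspidal}&\text{yes}&\text{nontrivial on }\SL_2(\C)\\ \hline
\Pi_{V_3^+}&\text{yes}&\text{trivial on }\SL_2(\C),\ \text{irreducible}\\ \hline
\Pi_{V_2^+}&\text{yes}&\text{trivial on }\SL_2(\C),\ \text{reducible}\\ \hline
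\Pi_{V_2^-}&\text{no}&\text{reducible}\\ \hline
\end{array}
\]

Thus the fiber over a discrete $\phi$ has exactly one generic member. It has one further member precisely when $\phi$ is reducible, that is, when $A_\phi\ne1$. Proposition \ref{P:nds} describes the remaining fibers. In a packet with two members, we attach the trivial character of $A_\phi$ to the generic one.

This proves surjectivity, (i), (ii) and (vii). Properties (iii) and (iv) follow from Lemma \ref{L:morita} and from the same properties for general linear groups.

\vskip 15pt
\section{\bf Globalization}\label{S:glob}

One local computation controls the auxiliary finite places. It is valid for any $\psi$.

\begin{Lem}\label{L:ps}
Let $V$ be split. Let $\pi$ be an irreducible subquotient of a principal series of $G$, and let $\Sigma$ be an irreducible representation of $\GSO(V)$, with parameter $\phi_\Sigma$. If $\Hom_{R^\circ}(\Omega\otimes\Sigma,\pi)\ne0$, then $\phi_\Sigma^{ss}\cong\phi_\pi^{ss}$.
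\end{Lem}

\begin{proof}
Let $\rho(a)\chi_0(\lambda)$ be an irreducible quotient of the normalized Siegel Jacquet module of $\pi$. The modulus character is $|\det a/\lambda|^3$. The Jacquet module of $\Omega$ is $S(\mathcal N)$, where $\mathcal N$ is the set of linear maps $x:F^2\to V$ with totally isotropic image. Let $\GL_2(F)\times\GSO(V)$ act on $S(\mathcal N)$ by $f(h^{-1}xa)$. By \eqref{E:weil}, it has the quotient
\begin{equation}\label{E:quot}
\rho\,\nu^{3/2-m}\ \boxtimes\ \big(\Sigma^\vee\otimes(\chi_0\nu^{m-3/2}\circ\lambda)\big).
\end{equation}

There are finitely many orbits on $\mathcal N$, so \eqref{E:quot} is a quotient of $S(\mathcal O)$ for the orbit $\mathcal O$ of some $x$, say of rank $j$. Let $Q$ and $P$ be the stabilizers of the kernel and the image of $x$. Then $S(\mathcal O)$ is the unnormalized induction from $Q\times P$ of the regular representation $S(\GL_j(F))$. The irreducible quotients of the regular representation have the form $\zeta\boxtimes\zeta^\vee$. By Bernstein's second adjunction, the two factors of \eqref{E:quot} therefore have the same cuspidal supports as $\zeta\,\delta_Q^{-1/2}$ and $\zeta^\vee\delta_P^{-1/2}$, for some $\zeta$.

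The first statement shows that the support of $\zeta$ consists of characters $\zeta_1,\dots,\zeta_j$. Put
\[ \chi_i=\zeta_i\,\nu^{m-(j+1)/2}\quad(i\le j),\qquad\chi_i=\nu^{m-i}\quad(j<i\le m). \]
It also shows that $\rho$ has support $(\chi_1,\chi_2)$, so that $\pi$ has support $(\chi_1,\chi_2;\chi_0)$.

Choose the hyperbolic basis so that $e_1,\dots,e_j$ span the image of $x$, and let the torus of $\GSO(V)$ act on $e_i$ by $a_i$. The square root of the modulus character of the Borel subgroup is $\prod_i|a_i|^{m-i}\cdot|\lambda|^{-m(m-1)/4}$. The second statement thus shows that the support of $\Sigma$ is
\[ \prod_{i=1}^m\chi_i(a_i)\cdot\chi_0(\lambda)\,|\lambda|^{m-\frac32-\frac{m(m-1)}4}=\chi_1(a_1)\chi_2(a_2)\chi_0(\lambda). \]
The equality holds because $m$ is $2$ or $3$.

It remains to express this in the diagonal coordinates of $\GL_2\times\GL_2$ or $\GL_4\times\GL_1$. For $m=2$, up to exchanging the two factors,
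\[ a_1=t_1u_1,\qquad a_2=t_1u_2,\qquad\lambda=t_1t_2u_1u_2. \]
For $m=3$,
\[ a_1=zt_1t_4,\qquad a_2=zt_2t_4,\qquad\lambda=z^2t_1t_2t_3t_4. \]
In both cases we find that $\phi_\Sigma^{ss}$ is \eqref{E:torus}.
\end{proof}

Choose a number field $k$ with a real place and with a place $v_0$ such that $k_{v_0}=F$. Let $\A$ be its ring of adeles and $\Psi=\Psi_\Q\circ\Tr_{k/\Q}$. Then $\Psi_{v_0}=\psi$, and $\Psi_v$ is trivial on the integers of $k_v$ for all finite $v$. Write $[H]=H(k)\backslash H(\A)$.

\begin{Prop}\label{P:glob}
Let $\pi\in\Pi(G)$ be supercuspidal. There are a cuspidal representation $\bpi$ of $\GSp_4(\A)$ and an isobaric automorphic representation $\Xi$ of $\GL_4(\A)$ such that:

\noindent (a) $\bpi_{v_0}=\pi$, and $\bpi$ is globally generic if $\pi$ is generic;

\noindent (b) $\bpi_v$ is a subquotient of a principal series for all finite $v\ne v_0$;

\noindent (c) $\phi_{\bpi_v}^{ss}\cong\phi_{\Xi_v}^{ss}$ for all finite $v$, and $\omega_\Xi=\omega_{\bpi}^2$.
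\end{Prop}

\begin{proof}
Let $\pi\in\Pi_V$. If $V$ is split, let $\VV$ be the split space over $k$ of the same dimension. If $V=D$, let $\VV$ be the quaternion algebra over $k$ ramified at $v_0$ and at one real place. Put $H=\GSO(\VV)$ and $H^1=\SO(\VV)$. For $f\in S(\VV(\A)^2)$, consider the theta kernel on $[R^\circ]$,
\[ K_f(g,h)=\sum_{x\in\VV(k)^2}\Omega(g,h)f(x). \]
Define a function on $[H^1]$ by
\[ \kappa(h)=\begin{cases}K_f(1,h)&\text{if $V=D$,}\\[2pt] \int_{[U]}K_f(u,h)\,\overline{\chi_U(u)}\,du&\text{if $V$ is split.}\end{cases} \]
\vskip 5pt

\noindent{\bf Step 1:} \emph{There is an $f=\otimes f_v$ with $\kappa(1)\ne0$, such that $f_{v_0}\in\Omega[\pi]$ and $f_v$ is fixed by a hyperspecial subgroup of $\Sp_4(k_v)$ for all finite $v\ne v_0$.}

For finite $v\ne v_0$, we take for $f_v$ the characteristic function of $\mathcal L_v^2$, where $\mathcal L_v$ is a scalar multiple of the lattice spanned by a hyperbolic basis. For almost all $v$, it is to be the completion of a fixed global lattice. Such an $f_v$ has the required invariance.

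Suppose that $V=D$. Take any nonzero $f_{v_0}\in\Omega[\pi]$. By density, $f_{v_0}(\xi)\ne0$ for some $\xi\in\VV(k)^2$. Choose the lattices so that $\xi\in\mathcal L_v^2$, and let $f_\infty$ be a bump function at $\xi$. If its support is small enough, then $\xi$ is the only rational point in the support of $f$. Hence $\kappa(1)=f(\xi)\neq0$.

Suppose that $V$ is split. Let $\xi=(e_1,e_2+e_2^*)$ for a hyperbolic basis over $k$, and let $\mathcal L_v$ be spanned by this basis. Then $\hat f_v(\xi)\ne0$. Since $\pi$ is generic and $\SO(V)$ is transitive on $X$, we can choose $f_{v_0}\in\Omega[\pi]$ with $\hat f_{v_0}(\xi)\ne0$. Let $f_\infty\ge0$ be a bump function at $\xi$ of small support, so that $\hat f_\infty(\xi)\ne0$. Unfolding the integral over $[U]$ gives
\[ \kappa(1)=\sum_{x\in X(k)/k}\hat f(x), \]
where $\hat f$ is the adelic version of \eqref{E:hat}. The class of $x$ is determined by the rational vector $(x_1,\,x_1\wedge x_2)$. If $\hat f(x)\ne0$, this vector is bounded at the finite places and is close to that of $\xi$ at infinity. So for small support only $\xi$ contributes, and $\kappa(1)\ne0$.
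\vskip 5pt

\noindent{\bf Step 2:} \emph{There are an irreducible cuspidal representation $\bSi$ of $H(\A)$ and a smooth vector $\mathcal F\in\bSi$ with $\int_{[H^1]}\kappa\,\mathcal F\ne0$.}

(When $V=D$, every automorphic form on $H(\A)$ is cuspidal.) The function $\kappa$ has uniform moderate growth. It is cuspidal, because $\Omega[\pi]$ is supercuspidal under $\SO(V)$. Hence it decreases rapidly. The space $[H^1]$ injects into $[H]/\R_{>0}$, where $\R_{>0}$ is embedded in the center. So $\kappa(h)\,dh$ is a nonzero finite cuspidal measure on $[H]/\R_{>0}$. Its convolution with a suitable test function is a nonzero cuspidal function of uniform moderate growth, and thus a nonzero element of $L^2_{\rm cusp}$. This element pairs nontrivially with some irreducible summand $\bSi$, which proves the assertion.
\vskip 5pt

\noindent{\bf Step 3:} Form the usual theta lift
\[ \theta(f,\mathcal F)(g)=\int_{[H^1]}K_f(g,h_1h)\,\mathcal F(h_1h)\,dh_1,\qquad\lambda(h)=\lambda(g). \]
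When $V=D$, this formula defines it on a subgroup of index $2$, and one extends it by left invariance under $\GSp_4(k)$. The lift has the same central character as $\bSi$. It is cuspidal for all $f$ with $f_{v_0}\in\Omega[\pi]$, because $\Omega[\pi]$ is supercuspidal under $\Sp_4(F)$.

For the data of Steps 1 and 2, its value at $1$ (if $V=D$) or its Whittaker coefficient at $1$ (if $V$ is split) is $\int\kappa\,\mathcal F\ne0$. The spectral expansion of a smooth vector of $L^2_{\rm cusp}$ converges locally uniformly. So the same non-vanishing holds for the projection of the lift to some irreducible cuspidal $\bpi$.

For each finite $v\ne v_0$, this projection yields an $R^\circ(k_v)$-map $\Omega_v\otimes\bSi_v\to\bpi_v$ which is nonzero on $f_v\otimes\bSi_v$. Thus $\bpi_v$ has a nonzero vector fixed by a hyperspecial subgroup of $\Sp_4(k_v)$, and (b) follows.

At $v_0$ we get a nonzero map $\Omega[\pi]\otimes\bSi_{v_0}\to\bpi_{v_0}$. So $\bpi_{v_0}$ and $\pi$ share a constituent under $\Sp_4(F)$, and are therefore twists of each other. After twisting $\bpi$ and $\bSi$ by the same Hecke character, we have (a). The map at $v_0$ then embeds $\bSi_{v_0}$ in $\theta(\pi)$, so the parameter of $\bSi_{v_0}$ is $\phi_\pi$.

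If $m=3$, let $\Xi$ be the $\GL_4$-component of $\bSi$. If $m=2$, let $\Xi$ be the isobaric sum of the Jacquet--Langlands transfers of the two components of $\bSi$. Here a character $\chi$ of the reduced norm is transferred to $\chi\nu^{1/2}\boxplus\chi\nu^{-1/2}$. Then (c) holds at $v_0$ by construction, and at the other finite places by Lemma \ref{L:ps}.
\end{proof}

\vskip 15pt
\section{\bf Preservation of Local Factors and Plancherel Measures}\label{S:factors}

The following lemma takes the place of the archimedean theta correspondence.

\begin{Lem}\label{L:stirling}
Let $E=\R$ or $\C$, and let $\psi_E(x)=e^{2\pi i\Tr_{E/\R}x}$. Let $\rho$ be a semisimple representation of $W_E$ of dimension $d$. If $\operatorname{Re}s$ is fixed and $t=\operatorname{Im}s\to+\infty$, then
\[ \gamma(s,\rho,\psi_E)\sim\gamma(s,1,\psi_E)^d\cdot(\det\rho)(2\pi/t). \]
Consequently $\mu(s,\rho)\sim\mu(s,1)^d$, in the notation of \eqref{E:mu}.
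\end{Lem}

\begin{proof}
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Tate's factors are
\[ \gamma(s,\sgn^e|\cdot|^a,\psi_\R)=i^e\,\frac{\Gamma_\R(1-s-a+e)}{\Gamma_\R(s+a+e)},\qquad
\gamma(s,z^a\bar z^b,\psi_\C)=i^{a-b}\,\frac{\Gamma_\C(1-s-b)}{\Gamma_\C(s+a)}, \]
where $e\in\{0,1\}$ and, by symmetry, we may take $a-b\ge0$. Stirling's formula gives $\Gamma(z+c)/\Gamma(z)\sim z^c$ on vertical lines. So the quotients of these factors by $\gamma(s,1,\psi_E)$ are asymptotic to
\[ i^e\Big(\frac{-it}{2\pi}\Big)^{\frac{e-a}2}\Big(\frac{it}{2\pi}\Big)^{-\frac{a+e}2}=\Big(\frac{2\pi}t\Big)^a
\quad\text{and}\quad
i^{a-b}\Big(\frac{-it}{2\pi}\Big)^{-b}\Big(\frac{it}{2\pi}\Big)^{-a}=\Big(\frac{2\pi}t\Big)^{a+b}. \]
This settles the case of characters. The other irreducible representations are of the form $\rho=\Ind_{W_\C}^{W_\R}\chi$. For these,
\[ \frac{\gamma(s,\rho,\psi_\R)}{\gamma(s,1\oplus\sgn,\psi_\R)}=\frac{\gamma(s,\chi,\psi_\C)}{\gamma(s,1,\psi_\C)}, \]
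and $\det\rho$ agrees with $\chi$ on $\R_{>0}$. Finally, the determinant cancels in the quotient \eqref{E:mu}.
\end{proof}

\begin{Thm}\label{T:sc}
Let $\pi$ and $\sigma$ be irreducible supercuspidal representations of $G$ and $\GL_r(F)$. Then
\[ \mu(s,\pi\boxtimes\sigma,\psi)=\mu(s,\phi_\pi^\vee\otimes\phi_\sigma)\,\mu(2s,\Sym^2\phi_\sigma\otimes\omega_\pi^{-1}). \]
If $\pi$ is generic, then also $\gamma(s,\pi\times\sigma,\psi)=\gamma(s,\phi_\pi\otimes\phi_\sigma,\psi)$.
\end{Thm}

\begin{proof}
Take $\bpi$ and $\Xi$ from Proposition \ref{P:glob}. There is a cuspidal representation $\bsi$ of $\GL_r(\A)$ with $\bsi_{v_0}=\sigma$ which is unramified at the other finite places (\cite[Prop.~5.1]{Sh2}, \cite[Thm.~4.1]{PS}). For the identity of $\gamma$-factors, put
\[ c_v(s)=\frac{\gamma(s,\bpi_v\times\bsi_v,\Psi_v)}{\gamma(s,\phi_{\Xi_v}\otimes\phi_{\bsi_v},\Psi_v)}. \]
For the identity of Plancherel measures, put instead
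\[ c_v(s)=\frac{\mu(s,\bpi_v\boxtimes\bsi_v,\Psi_v)}{\mu(s,\phi_{\Xi_v}^\vee\otimes\phi_{\bsi_v})\,\mu(2s,\Sym^2\phi_{\bsi_v}\otimes\omega_{\bpi_v}^{-1})}. \]
The last factor in this denominator may equally be formed with Shahidi's symmetric square factor. Indeed, the root of unity in Theorem \ref{T:henniart} cancels in \eqref{E:mu}; this is a remark of Henniart recorded in \cite[\S9]{GT1}.

In either case we must show that $c_{v_0}=1$. We make three observations.

\begin{itemize}
\item For finite $v\ne v_0$, we have $c_v=1$. This follows from multiplicativity, \eqref{E:n} and Proposition \ref{P:glob}(b,c).

\item For $S$ large, we have $\prod_{v\in S}c_v=1$. Indeed, the numerators satisfy Theorem \ref{T:shahidi}(ii) or \eqref{E:langlands}. The denominators satisfy the functional equations of the Rankin--Selberg and twisted symmetric square $L$-functions. The partial $L$-functions on the two sides agree by Proposition \ref{P:glob}(c).

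\item For archimedean $v$, we have $c_v(s)\to1$ as $\operatorname{Im}s\to+\infty$ on any vertical line, by Lemma \ref{L:stirling}. Indeed, in the first case we compare the $\gamma$-factors of two representations of dimension $4r$ and determinant $\omega_{\bpi_v}^{2r}\omega_{\bsi_v}^4$. In the second case $\bpi_v\boxtimes\bsi_v$ embeds in a principal series. So the numerator is $\mu(s,\rho_1)\mu(2s,\rho_2)$, where $\rho_1$ and $\rho_2$ have the same dimensions as the two representations in the denominator.
\end{itemize}

Hence $c_{v_0}(s)\to1$ on every vertical line. But $c_{v_0}$ is a rational function of $p^{-s}$, so it has an imaginary period. It is therefore identically $1$.
\end{proof}

This proves (vi), and we now deduce (v). Let $\pi$ and $\sigma$ be generic. By multiplicativity, both $\gamma$-factors in (v) are products over the cuspidal supports. They agree by Theorem \ref{T:sc} if $\pi$ is supercuspidal. Otherwise $\phi_\pi^{ss}$ is the parameter of the support of $\pi$, and they agree by the Rankin--Selberg case of Theorem \ref{T:henniart}.

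Suppose in addition that $\pi$ and $\sigma$ are tempered. After twisting, $\phi_\pi\otimes\phi_\sigma$ is bounded on $W_F$. The poles of $L(s,\phi_\pi\otimes\phi_\sigma)$ then lie in $\operatorname{Re}s\le0$, and those of $L(1-s,\phi_\pi^\vee\otimes\phi_\sigma^\vee)$ lie in $\operatorname{Re}s\ge1$. So the Artin $L$- and $\epsilon$-factors are recovered from the $\gamma$-factor by the same rule as Shahidi's.

In all remaining cases of (v), the factors are by definition products over the discrete series data of $\pi$ and $\sigma$. These data are generic, by Proposition \ref{P:ds}, and the parameters were defined by the same data. Each term is either a Rankin--Selberg factor or one of the factors just treated. This proves (v).

\vskip 15pt
\section{\bf Characterization of the Map $L$}\label{S:char}

We shall use the converse theorem of Chen \cite[Thm.~1.1]{C}: two irreducible supercuspidal representations of $\GL_4(F)$ with the same central character are isomorphic if their $\gamma$-factors agree for all twists by generic representations of $\GL_1(F)$ and $\GL_2(F)$.

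\begin{Thm}
If a map $L':\Pi(G)\to\Phi(G)$ satisfies (i), (iii) and the cases $r\le2$ of (v) and (vi), then $L'=L$.
\end{Thm}

\begin{proof}
Put $\phi=L(\pi)$ and $\phi'=L'(\pi)$. They have the same similitude character. By Lemma \ref{L:par}(i), it is enough to prove that they are isomorphic as representations.
\vskip 5pt

\noindent{\bf \underline{Case 1: $\pi$ is generic or non-supercuspidal}}
\vskip 5pt

The twists of $\phi$ and $\phi'$ by representations of dimension at most $2$ have the same local factors. Write $\phi=\bigoplus_i\rho_i\otimes S_{k_i}$ with $\rho_i$ irreducible, and put
\[ K(\phi)=\bigoplus_i\rho_i\,\nu^{(k_i-1)/2},\qquad K_2(\phi)=\bigoplus_{k_i\ge2}\rho_i\,\nu^{(k_i-1)/2}. \]
The multiplicity of an irreducible representation $\rho$ of $W_F$ in $K(\phi)$ is the order of the pole of $L(s,\phi\otimes\rho^\vee)$ at $s=0$. So $K(\phi)$ and $K(\phi')$ have the same constituents of dimension at most $2$. Moreover,
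\[ K(\phi\otimes S_2)=K(\phi)\nu^{1/2}\oplus K_2(\phi)\nu^{-1/2}. \]
Hence the twists by $\chi\otimes S_2$ show that $K_2(\phi)$ and $K_2(\phi')$ contain the same characters, with multiplicity.

If $K(\phi)$ is irreducible of dimension $4$, then so is $K(\phi')$, and Chen's theorem applies. Otherwise, since no summand has dimension $3$, we have $K(\phi)=K(\phi')$. If this representation is irreducible, then $\phi$ and $\phi'$ have one summand each, and a count of dimensions shows that they agree.

If it is reducible, all summands of $\phi$ and $\phi'$ have dimension at most $2$, and they can be read off as follows. Each character $\chi$ in $K_2$ gives a summand $\chi\nu^{-1/2}\otimes S_2$. The remaining constituents of $K$ are themselves the remaining summands. So $\phi\cong\phi'$.
\vskip 5pt

\noindent{\bf \underline{Case 2: $\pi$ is non-generic supercuspidal}}
\vskip 5pt

By (i) and (iii), both parameters are discrete and become bounded on $W_F$ after the same twist. We absorb this twist in $\sigma$. Cancelling the symmetric square terms in (vi), we get
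\[ \mu(s,\phi^\vee\otimes\rho)=\mu(s,\phi'^\vee\otimes\rho) \]
for every bounded irreducible representation $\rho$ of $W_F$ of dimension at most $2$. By Lemma \ref{L:order} and induction on $k$ (cf.\ \cite[\S12]{GS}), each $\rho\otimes S_k$ has the same multiplicity in $\phi$ and in $\phi'$. Both summands of $\phi$ are of this form, so $\phi\cong\phi'$.
\end{proof}

This is (viii), and the Main Theorem is proved.

\end{document}
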